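\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\WF}{WF}
\newcommand{\R}{\mathbf{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ep}{\mathcal{E}'}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}

\title{How long must a flight path in SAR be?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the transform that integrates a function in the plane over the circles centered on a curve $\gamma$, a model of synthetic aperture radar. Stefanov and Uhlmann proved that singularities can cancel when their lines meet $\gamma$ once, and that they can be recovered, for compactly supported functions, when $\gamma$ is closed and strictly convex. We treat an arbitrary smooth $\gamma$. We characterize, up to measure zero, the covectors near which every singularity can be cancelled, and we prove a Weyl law for the number of stably recoverable degrees of freedom. Cancellation occurs as soon as the lines meeting $\gamma$ do so fewer than two times on average. A path that resolves all singularities in a convex domain is at least as long as the boundary of that domain. This bound is sharp even among simple non-closed arcs, and it fails for $C^k$ paths, for every finite $k$.
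\end{abstract}

\maketitle

\section{Introduction}

In a simple model of Synthetic Aperture Radar (SAR), an undirected antenna moves along a plane curve $\gamma$ and records the integrals
\[
R_\gamma f(r,s)=\int_{|x-\gamma(s)|=r}f(x)\,d\ell(x),\qquad r>0,
\]
of the ground reflectivity $f$. The same transform appears in thermoacoustic tomography. Any arc that is not straight determines a compactly supported $f$ \cite{AQ}. Stability is a different matter, and it depends on which part of $\WF(f)$ is determined by the singularities of the data.

The obstruction comes from mirror points. Two covectors that are symmetric about a tangent line of $\gamma$ can produce the same singularity in the data, see Nolan and Cheney \cite{NC} and Felea \cite{F}. Stefanov and Uhlmann \cite[Theorem~2.1]{SU} showed that if the lines of both covectors meet $\gamma$ exactly once, then any singularity at one of them is cancelled by a unitary image of it at the other. They also showed \cite[Theorem~2.3]{SU} that a closed strictly convex $\gamma$ determines all visible singularities of a compactly supported $f$. They pointed out that for other curves the mirror points form a graph, and they left that case aside.

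The closest later work that we know is by Caday \cite{C}. He studied non-closed paths, proved that singularities can be hidden to leading order when a certain discrete reflection map is the identity, and gave examples. Homan \cite{Hom} extended the local cancellation theorem to non-flat ground. In related directions, Kunyansky \cite{K} reconstructed $f$ inside a closed surface in the presence of exterior sources, and Demchenko \cite{D} found singular value asymptotics for a flat detector with sources on one side. In antenna theory, Gustafsson \cite{G} argued that the number of degrees of freedom of a body is proportional to its mean shadow area.

The purpose of this paper is to remove the geometric assumptions on $\gamma$. The curve may be open, non-convex, disconnected or self-intersecting, and the graph of mirror points may be infinite. Theorem~\ref{thm1} gives a condition for cancellation to all orders that is sufficient and, almost everywhere, necessary. Theorem~\ref{thm2} computes exactly how much information is lost. Theorem~\ref{thm3} replaces the hypothesis ``one intersection'' by ``fewer than two intersections on average'', where the number two is optimal. It also shows that the curves of \cite[Theorem~2.3]{SU} are the unique shortest paths that resolve their interiors.

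On the positive side, Theorem~\ref{thm4} shows that the recovery of all visible singularities needs neither a convex path nor a closed one. Finally, by Theorem~\ref{thm5}, cancellation to all orders depends on infinite smoothness: a $C^k$-small perturbation of any arc, even of a segment, removes it.

\section{Main Results}

Let $\gamma$ be a finite union of compact, smooth, immersed arcs and closed curves, with arc-length parameter $s$, unit normal $\nu$ and total length $|\gamma|$. We work with the filtered data
\[
Wf(t,s)=\big(e^{-it|D|}f\big)(\gamma(s)),\qquad t\in\R,\quad f\in\Ep(\R^2),
\]
and say that $f$ has \emph{smooth data} if $Wf\in C^\infty(\R\times\gamma)$. This means that the circular means of $f$ are smooth up to $r=0$. If $f$ is smooth near $\gamma$, it is the same as $R_\gamma f\in C^\infty(\R_+\times\gamma)$, see section~\ref{sec_wave}.

The \emph{line} of $\rho=(x,\xi)\in T^*\R^2\setminus0$ is the oriented line $x+\R\theta$, $\theta=\xi/|\xi|$. A \emph{crossing} of $\rho$ is a pair $(t,s)$, with $s$ not an endpoint, such that
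\[
x+t\theta=\gamma(s),\qquad \theta\cdot\nu(s)\ne0 .
\]
We call $\rho$ \emph{visible} if it has a crossing. Each crossing defines the mirror point
\[
\rho'=\big(\gamma(s)-t\xi'/|\xi|,\ \xi'\big),\qquad \xi'=\xi-2(\xi\cdot\nu)\nu ,
\]
and we join $\rho$ to $\rho'$ by an edge. Let $\M(\rho)$ be the connected component of $\rho$ in this graph. Note that $|\xi|$ is constant on it. We call $\rho$ \emph{regular} if no line of a point of $\M(\rho)$ is tangent to $\gamma$ or contains an endpoint. Almost every $\rho$ is regular, see section~\ref{sec_measure}.

We call $\rho$ \emph{recoverable} if $\rho\notin\WF(f)$ for every $f\in\Ep$ with smooth data. We call $\rho$ \emph{cancellable} if it has a conic neighborhood $V$ with the following property: for every $f\in\Ep$ with $\WF(f)\subset V$ there is $g\in\Ep$ with $\WF(g)\cap V=\emptyset$ such that $f+g$ has smooth data.

Every edge $e$ carries a microlocally unitary Fourier Integral Operator (FIO) $U_e$ associated with the mirror map, see Lemma~\ref{lem_edge}. For a path $c$ in the graph, $U_c$ is the product of these operators along $c$. If $\M(\rho)=\{\rho_1,\dots,\rho_N\}$ is finite, with $\rho_1=\rho$ regular, fix a spanning tree. Let $U_j$ be the operator of the path in the tree from $\rho$ to $\rho_j$. Each remaining edge, completed by paths in the tree, gives a closed path at $\rho$. Let $H_1,\dots,H_b$ be the operators of those closed paths.

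\begin{theorem}\label{thm1}
(a) Let $\rho$ be regular and let $\M(\rho)$ be finite. Then the $\rho_j$ have disjoint conic neighborhoods $V_j$ such that, for $f_j\in\Ep$ with $\WF(f_j)\subset V_j$, the sum $f_1+\dots+f_N$ has smooth data if and only if
\begin{equation}\label{kernel}
f_j-U_jf_1\in C^\infty\quad(1\le j\le N),\qquad H_if_1-f_1\in C^\infty\quad(1\le i\le b).
\end{equation}
In particular, $\rho$ is cancellable if every $H_i$ is the identity microlocally near $\rho$, for instance if $\M(\rho)$ is a tree.

(b) Conversely, for almost every cancellable $\rho$, the set $\M(\rho)$ is finite and every $H_i$ is the identity microlocally near $\rho$.
\end{theorem}

The case $N=2$, $b=0$ of (a) is the local form of \cite[Theorem~2.1]{SU}. Part (a) is obtained by iterating it, and a condition on the composed reflections appears already in \cite{C}. The new point is (b), which covers the infinite components, including the bounded ones.

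We next count what can be recovered. Let $\chi\in C_0^\infty(\R^2)$ be real, and think of $X=\{\chi\neq0\}$ as the illuminated region. Let $\psi\in C_0^\infty(\R)$ be real and non-zero exactly on $(-1,1)$. The measurement with bandwidth $1/h$ is the compact operator
\[
T_h=W\psi(h|D|)\chi:\ L^2(\R^2)\to L^2(\R\times\gamma).
\]
Let $\mathcal N(h,\eps)$ be the number of its singular values larger than $\eps$. Set
\[
\Phi_\rho(y)=(\pi h)^{-1/2}e^{i\xi\cdot(y-x)/h-|y-x|^2/(2h)} .
\]
For almost every $\rho$ and every closed path $c$ at $\rho$, the limit $\omega_c=\lim_{h\to0}\langle U_c\Phi_\rho,\Phi_\rho\rangle$ exists and has modulus one, see section~\ref{sec_packets}. If $\M(\rho)$ is a tree, all $\omega_c$ equal $1$. Set $\kappa(\rho)=1/N$ if $\M(\rho)$ has $N<\infty$ points, all of them lie over $X$, and all $\omega_c$ equal $1$. Set $\kappa(\rho)=0$ otherwise.

\begin{theorem}\label{thm2}
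For every $\gamma$,
\[
\lim_{\eps\to0}\ \limsup_{h\to0}\ \Big|(2\pi h)^2\mathcal N(h,\eps)-\int_{X\times\{|\xi|<1\}}\big(1-\kappa(x,\xi)\big)\,dx\,d\xi\Big|=0 .
\]
\end{theorem}

At almost every invisible covector, $\kappa=1$. A segment, with $X$ symmetric about its line, loses one half of the visible degrees of freedom. A tree of $N$ mirror points over $X$ loses one in $N$, and an infinite component loses none. This measures how much better a curved path is than a straight one.

The next theorem finds cancellation with no knowledge of the graph. We measure sets of oriented lines by $d\theta\,dp$, where $p$ is the signed distance to the origin. Reflection at crossings defines a graph on the oriented lines as well. Let $\T$ be the set of regular lines whose component in that graph is a finite tree. If the line of $\rho$ is in $\T$, then $\M(\rho)$ is a copy of this tree, so $\rho$ is cancellable.

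\begin{theorem}\label{thm3}
The complement of $\T$ has measure at most $2|\gamma|$. Moreover:

(a) If the lines that meet $\gamma$ do so $m$ times on average, then a proportion at least $1-m/2$ of them belongs to $\T$.

(b) If $\Omega$ is a bounded convex domain, then a proportion at least $1-|\gamma|/|\partial\Omega|$ of the lines through $\Omega$ belongs to $\T$. In particular, if every covector over $\Omega$ is recoverable, then $|\gamma|\ge|\partial\Omega|$.

(c) If, in addition, $\Omega$ is strictly convex, every covector over $\Omega$ is recoverable, and $|\gamma|=|\partial\Omega|$, then $\gamma=\partial\Omega$ as a set.
\end{theorem}

A closed convex curve has $m=2$, so the next theorem shows that the thresholds in (a) and (b) are sharp.

\begin{theorem}\label{thm4}
(a) Let $\gamma$ be the boundary of any bounded open set with smooth boundary. Then every visible covector is recoverable.

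(b) Let $\Omega$ be a bounded convex domain and let $\delta>0$. There is a smooth, simple, non-closed arc $\gamma$ with $|\gamma|<|\partial\Omega|+\delta$ such that every covector over $\Omega$ is visible, and every visible covector in $T^*\R^2\setminus 0$ is recoverable.
\end{theorem}

For a curve of finite smoothness, we say that the data are smooth if every $\partial_t^jWf$ is bounded on compact subsets of $\R\times\gamma$. For a smooth curve this agrees with the earlier definition.

\begin{theorem}\label{thm5}
Let $2\le k<\infty$. Every smooth simple arc is a $C^k$ limit of $C^k$ arcs for which every visible covector is recoverable.
\end{theorem}

We do not claim that a covector which is not cancellable is recoverable. In particular, we do not decide whether a bounded infinite component can lie in the wave front set of an exceptional $f$ with smooth data. Theorem~\ref{thm2} shows that such exceptions do not affect the count to leading order.

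\section{Proofs}

\subsection{Reduction to the wave equation}\label{sec_wave}
Let $Mf(y,s)=R_\gamma f(|y|,s)/(2\pi|y|)$ be the average of $f(\gamma(s)+y)$ over the rotations of $y$. It is compactly supported in $y\in\R^2$. By Fourier inversion,
\[
Wf(t,s)=\big(e^{-it|D_y|}Mf(\cdot,s)\big)(0),\qquad
Mf(y,s)=\frac1{2\pi}\int_{S^1}Wf(y\cdot\theta,s)\,d\theta .
\]
Thus $Wf$ is smooth if and only if $Mf$ is. If $f$ is smooth near $\gamma$, then $Mf$ is always smooth near $y=0$.

We have
\[
Wf(t,s)=(2\pi)^{-2}\int e^{i(\gamma(s)\cdot\xi-t|\xi|)}\hat f(\xi)\,d\xi ,
\]
and therefore
\begin{equation}\label{WF}
\WF(Wf)\subset\big\{(t,s,-|\xi|,\xi\cdot\dot\gamma(s));\ (\gamma(s)-t\theta,\xi)\in\WF(f)\big\}.
\end{equation}

\subsection{Geometric optics at one crossing}
Let $e$ be the edge from $\rho$ to $\rho'$ defined by a crossing $(t_0,s_0)$, and set $\zeta_e=(t_0,s_0,-|\xi|,\xi\cdot\dot\gamma(s_0))$. Distinct edges have distinct $\zeta_e$. The FIOs below are classical and are cut off to have compactly supported kernels. For their calculus, see \cite[Chapter~25]{H}. The next lemma is essentially \cite[Theorem~2.1]{SU}. We include a proof that works in all dimensions.

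\begin{lemma}\label{lem_edge}
There are elliptic FIOs $U_e$ and $P_e$ of order zero, associated with the mirror map near $\rho$ and with a canonical transformation taking $\zeta_e$ to $\rho$, respectively, such that for all $f\in\Ep$,
\begin{equation}\label{edge}
P_eWf=f-U_e^{-1}f\quad\text{microlocally in a fixed conic neighborhood of }\rho .
\end{equation}
The operator $U_e$ is microlocally unitary, and the reversed edge carries $U_e^{-1}$.
\end{lemma}

\begin{proof}
The only preimages of $\zeta_e$ in \eqref{WF} are $\rho$ and $\rho'$. So $W=W_\rho+W_{\rho'}$ near $\zeta_e$, where the two terms are $W$ composed with pseudodifferential cutoffs near $\rho$ and $\rho'$. The mixed Hessian of the phase in $(t,s)$ and $\xi$ has determinant $\pm\theta\cdot\nu\ne0$. Both terms are therefore elliptic FIOs of order zero associated with canonical graphs. Then \eqref{edge} holds with $P_e=W_\rho^{-1}$ and $U_e=-W_{\rho'}^{-1}W_\rho$.

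To prove unitarity, take a small disc about $\gamma(s_0)$. Let $O$ be its part on the side of the local branch of $\gamma$ from which the ray of $\rho$ arrives. Let $\delta$ be much smaller than the radius, and let $A$ be a cutoff supported very close to $\rho$. Set
\[
w_1=e^{-it|D|}(\Id+U_e)Af,\qquad w_2=e^{-it|D|}|D|^{-1}(\Id+U_e)Ag,
\]
with $|D|^{-1}$ cut off at low frequencies. For $|t-t_0|\le\delta$, the traces of $w_1$ and $\partial_tw_2$ on $\partial O$ are smoothing operators applied to $f$ and $g$. So is the trace of $w_2$, because $\partial_t$ is elliptic on the set \eqref{WF}. By Green's formula,
\[
Q(t)=\int_O(\partial_tw_1\,\bar w_2-w_1\,\partial_t\bar w_2)\,dx
\]
takes the same value at $t_0\pm\delta$, modulo forms in $f,g$ with smooth kernels. At $t_0-\delta$ only the ray of $\rho$ is in $\bar O$, and at $t_0+\delta$ only the ray of $\rho'$ is. The two values are thus $-2i\langle Af,Ag\rangle$ and $-2i\langle U_eAf,U_eAg\rangle$, modulo such forms. Hence $U_e^*U_e=\Id$ near $\rho$.
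\end{proof}

By \eqref{edge}, $Wf$ is smooth near $\zeta_e$ if and only if $f=U_ef$ microlocally near $\rho'$. As in \cite{SU}, it follows that
\begin{equation}\label{prop}
f\text{ has smooth data},\quad \rho\in\WF(f)\quad\Longrightarrow\quad\M(\rho)\subset\WF(f).
\end{equation}
In particular, $\rho$ is recoverable if $\M(\rho)$ is unbounded. This does not require $\rho$ to be regular.

\subsection{Invariant measures}\label{sec_measure}
The map $(t,s,\xi)\mapsto(\gamma(s)-t\theta,\xi)$ pulls $dx\,d\xi$ back to $|\theta\cdot\nu|\,dt\,ds\,d\xi$, which is invariant under $\xi\mapsto\xi'$. So the mirror relation is a countable union of graphs of volume preserving local diffeomorphisms. The same is then true of the relation $\tilde\rho\in\M(\rho)$.

The covectors whose line is tangent to $\gamma$ or contains an endpoint form the image of a null set under the map above. Hence they form a null set, and almost every $\rho$ is regular. Making the graphs disjoint and changing variables on each of them, we also get the mass transport identity (compare \cite{AL}): for Borel $F\ge0$,
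\begin{equation}\label{MT}
\int\sum_{\tilde\rho\in\M(\rho)}F(\rho,\tilde\rho)\,d\rho=\int\sum_{\tilde\rho\in\M(\rho)}F(\tilde\rho,\rho)\,d\rho .
\end{equation}

All this applies to oriented lines as well, since $d\theta\,dp$ pulls back to $|\theta\cdot\nu|\,ds\,d\theta$. If $d(\ell)$ is the number of crossings of $\ell$, we obtain Crofton's formula
\begin{equation}\label{crofton}
\int d(\ell)\,d\theta\,dp=4|\gamma| .
\end{equation}
In particular, the lines through a bounded convex domain $\Omega$ have measure $2|\partial\Omega|$.

\subsection{Proof of Theorem~\ref{thm1}}
(a) By regularity and compactness, each $\rho_j$ has finitely many crossings. They persist under small perturbations of $\rho_j$, and no other intersections with $\gamma$ appear. Take $V_1$ small and let $V_j$ be its image along the tree. By \eqref{WF}, $W(f_1+\dots+f_N)$ can be singular only in small disjoint conic neighborhoods of the $\zeta_e$, where $e$ runs over the edges of $\M(\rho)$. By Lemma~\ref{lem_edge}, it is smooth if and only if $f_j-U_ef_l\in C^\infty$ for each edge $e$ from $\rho_l$ to $\rho_j$.

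The edges of the tree give the first group of conditions in \eqref{kernel}. Given those, any other edge gives $U_j^{-1}U_eU_lf_1-f_1\in C^\infty$, which is the second group. If every $H_i$ is the identity near $\rho$, then $g=U_2f+\dots+U_Nf$ cancels $f$.

(b) We first show that the $\rho$ for which $\M(\rho)$ is infinite, bounded, and has $\rho$ as an isolated point form a null set. This set is a countable union of sets
\[
Y=\{\rho;\ \M(\rho)\text{ is infinite},\ \M(\rho)\subset K,\ \M(\rho)\cap B=\{\rho\}\},
\]
where $B$ and $K$ are balls in $\R^4$. Apply \eqref{MT} to $F(\rho,\tilde\rho)=1_Y(\rho)$. The right side is at most $|K|$, since a component meets $Y$ at most once, and lies in $K$ if it does. The left side is infinite unless $|Y|=0$.

Now let $\rho$ be regular, cancellable, and outside this null set. Choose $f\in\Ep$ whose wave front set is the ray through $\rho$ \cite[Theorem~8.1.4]{H}, and let $g$ cancel it. By \eqref{prop}, $\M(\rho)\subset\WF(f+g)$. So $\M(\rho)$ is bounded and meets $V$ only at $\rho$, and therefore it is finite.

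Finally, take any $f$ with $\WF(f)$ close to $\rho$, and let $g$ cancel it. Applying \eqref{edge} along a closed path gives $H_i(f+g)=f+g$ microlocally in a neighborhood of $\rho$ that does not depend on $f$. Since $g$ is smooth in $V$, we get $H_if-f\in C^\infty$. \qed

\subsection{Wave packets}\label{sec_packets}
A \emph{packet} at $\rho=(x,\xi)$, $\xi\ne0$, is a family
\[
v(y)=h^{-1/2}e^{i\xi\cdot(y-x)/h}a_h\big((y-x)/\sqrt h\big)
\]
with $a_h$ bounded in the Schwartz space. We use the following standard facts (see \cite{CF} for the method), with remainders measured in $L^2$.
\begin{itemize}
\item Packets at different points are orthogonal up to $O(h^\infty)$.
\item An FIO of order zero with canonical transformation $F$ maps packets at $\rho$ to packets at $F(\rho)$. The result is $O(h^\infty)$ if the operator is smoothing near $\rho$.
\item The operators $\chi$ and $\psi(h|D|)$ multiply a packet by $\chi(x)$ and $\psi(|\xi|)$, up to $\sqrt h$ times a packet.
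\end{itemize}
By non-stationary phase away from the crossings, $W$ maps a packet at a regular $\rho$ to a sum of packets at the $\zeta_e$, one for each edge at $\rho$, up to $O(h^\infty)$. Taking adjoints in \eqref{edge} and using unitarity, we get
\begin{equation}\label{adj}
W^*P_e^*v=v-U_ev+O(h^\infty)
\end{equation}
for every packet $v$ at $\rho$.

The differential of a smooth map is the identity at each density point of its set of fixed points. Only countably many local maps arise from paths. So for almost every $\rho$, the canonical transformation of every closed path $c$ at $\rho$ has differential $\Id$ at $\rho$. Near such a $\rho$ we can write
\[
U_cv(y)=(2\pi)^{-2}\int e^{i\phi(y,\eta)}a(y,\eta)\hat v(\eta)\,d\eta ,
\]
with $\phi$ homogeneous of degree one in $\eta$. The first and second derivatives of $\phi-y\cdot\eta$ vanish at $\rho$, and so does its value, by Euler's identity. Under the substitution $y=x+\sqrt h\,y'$, $h\eta=\xi+\sqrt h\,\eta'$, this difference is $O(\sqrt h\,(|y'|+|\eta'|)^3)$. Hence
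\begin{equation}\label{hol}
U_cv=\omega_cv+o(1)\quad\text{for every packet $v$ at $\rho$},
\end{equation}
where $\omega_c$ is the leading term of $a$ at $\rho$. By unitarity, $|\omega_c|=1$. Conjugating \eqref{hol} by the operator of a path, we see that the condition ``all $\omega_c$ equal $1$'' depends only on the component.

\subsection{Proof of Theorem~\ref{thm2}}
By Plancherel's theorem in $t$ and the Cauchy--Schwarz inequality on the circles $|\xi|=\mathrm{const}$, the operator $T=T_h$ is Hilbert--Schmidt and $\|W\psi(h|D|)\|=O(h^{-1/2})$. Let $\Pi$ be the spectral projection of $T^*T$ onto $(\eps^2,\infty)$. Then
\begin{equation}\label{proj}
\|\Pi v\|\le\eps^{-1}\|Tv\|,\qquad\|(\Id-\Pi)T^*\|\le\eps .
\end{equation}
The $\Phi_\rho$ resolve the identity, so
\begin{equation}\label{trace}
(2\pi h)^2\mathcal N(h,\eps)=\int_{\R^4}\|\Pi\Phi_\rho\|^2\,d\rho .
\end{equation}
Outside a large ball, $\|T\Phi_\rho\|=O(h^\infty|\rho|^{-\infty})$, so that region contributes $o(1)$. If $\rho$ is regular and $\chi(x)\psi(|\xi|)=0$, then $\|T\Phi_\rho\|=O(\sqrt h)$, and the integrand tends to zero.

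Fix now a regular $\rho\in X\times\{0<|\xi|<1\}$ at which \eqref{hol} holds, and write $\Phi=\Phi_\rho$. Set $w(x,\xi)=\chi(x)^{-2}$ for $x\in X$. Define $q(\rho)=w(\rho)/\sum_{\M(\rho)}w$ if $\kappa(\rho)>0$, and $q(\rho)=0$ otherwise. We claim that
\begin{equation}\label{local}
\lim_{\eps\to0}\ \limsup_{h\to0}\ \big|\,\|(\Id-\Pi)\Phi\|^2-q(\rho)\big|=0 .
\end{equation}

Write $u\equiv v$ if $u-v=T^*g_h+o(1)$ for a bounded family $g_h$. By \eqref{proj}, $\Phi\equiv v$ implies
\[
\limsup_{h\to 0}\|(\Id-\Pi)\Phi\|\le\limsup_{h\to 0}\|v\|+C\eps,
\]
with $C$ independent of $\eps$. Let $c$ be a path from $\rho$ to $(\tilde x,\tilde\xi)$. Sum \eqref{adj} along $c$, apply $\chi\psi(h|D|)$, and divide by $\psi(|\xi|)$. This gives
\[
\chi(x)\Phi\equiv\chi(\tilde x)U_c\Phi .
\]
If some point of $\M(\rho)$ is not over $X$, or if some $\omega_c\ne1$, we get $\Phi\equiv0$, which proves \eqref{local}.

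In the remaining cases, take distinct points $\rho_1=\rho,\dots,\rho_m$ of $\M(\rho)$, with base points $x_j$, and paths $c_j$ from $\rho$ to them, with $c_1$ trivial. Set
\[
v_j=U_{c_j}\Phi,\qquad\sigma=\sum_{j=1}^m w(\rho_j),\qquad v=\sigma^{-1/2}\sum_{j=1}^m\frac{v_j}{\chi(x_j)} .
\]
The $v_j$ are asymptotically orthonormal, so $\|v\|\to1$. Average the relations $\Phi\equiv\chi(x_j)v_j/\chi(x)$ with the weights $w(\rho_j)/\sigma$. We get $\Phi\equiv\sigma^{-1/2}v/\chi(x)$, and thus
\[
\limsup_{h\to0}\|(\Id-\Pi)\Phi\|\le\big(w(\rho)/\sigma\big)^{1/2}+C_m\eps .
\]
If $\M(\rho)$ is infinite, then $\sigma\to\infty$ as $m\to\infty$, because $\chi$ is bounded. Letting $\eps\to0$ and then $m\to\infty$ proves \eqref{local}.

If $\M(\rho)$ is finite, take all of its points. This gives the upper bound in \eqref{local}. Since all $\omega_c$ equal $1$, we have $v_j=U_ev_l+o(1)$ for every edge $e$ from $\rho_l$ to $\rho_j$. So the two packets at each $\zeta_e$ cancel, and $Tv=o(1)$. By \eqref{proj}, $\Pi v=o(1)$. Therefore
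\[
\|(\Id-\Pi)\Phi\|\ge|\langle\Phi,v\rangle|-o(1)=q(\rho)^{1/2}-o(1),
\]
which completes the proof of \eqref{local}.

The integrand in \eqref{trace} lies in $[0,1]$. Fatou's lemma and dominated convergence give the theorem with $q$ in place of $\kappa$. To finish, apply \eqref{MT} to $F(\rho,\tilde\rho)=q(\rho)\kappa(\tilde\rho)$ on $\{|\xi|<1\}$. Both $q$ and $\kappa$ sum to one over each component on which they do not vanish, so $\int q=\int\kappa$. \qed

\subsection{Proof of Theorem~\ref{thm3}}
Let $S$ be the set of regular lines not in $\T$. It is a union of components, and $d\ge1$ on it, so $|S|<\infty$ by \eqref{crofton}. For $A\subset S$, let $d_A(\ell)$ be the number of edges from $\ell$ to $A$, and let $\mu(A)=\frac12\int_Ad_A$. We will show that
\begin{equation}\label{cost}
|S|\le\mu(S)\le2|\gamma| .
\end{equation}
The second inequality follows from \eqref{crofton}. The first is a form of Levitt's lower bound for the cost of an equivalence relation \cite{L}, and we prove it directly.

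Set $S_0=S$. Let $B_j$ be the set of leaves of $S_j$, that is, of its points with $d_{S_j}=1$, and let $S_{j+1}=S_j\setminus B_j$. If a connected locally finite graph is not a finite tree, the same is true after its leaves are deleted. Hence $S_j$ has no isolated vertices, and no edge joins two points of $B_j$. By the invariance of the measure,
\[
\int_{S_{j+1}}d_{B_j}=\int_{B_j}d_{S_{j+1}}=|B_j| .
\]
It follows that $\mu(S_{j+1})=\mu(S_j)-|B_j|$, so $\mu(S_j)-|S_j|$ does not depend on $j$. A line in $S_\infty=\bigcap S_j$ has $d_{S_j}\ge2$ for all $j$. It has finitely many edges, so $d_{S_\infty}\ge2$. By dominated convergence,
\[
\mu(S)-|S|=\mu(S_\infty)-|S_\infty|\ge0 .
\]
This proves \eqref{cost}. The lines that meet $\gamma$ have measure $4|\gamma|/m$, and those that meet $\Omega$ have measure $2|\partial\Omega|$. Parts (a) and (b) follow.

In (c), no line through $\Omega$ is in $\T$, so $2|\partial\Omega|\le|S|$, and equality holds throughout \eqref{cost}. Thus almost every line that meets $\gamma$ is in $S$, and almost every line of $S$ meets $\Omega$. If $\gamma$ had a point outside $\bar\Omega$, a non-empty open set of lines would cross $\gamma$ and miss $\Omega$. So $\gamma\subset\bar\Omega$.

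Suppose that $z\in\partial\Omega\setminus\gamma$. A supporting line at $z$ meets $\bar\Omega$ only at $z$, so it is at a positive distance from $\gamma$. A nearby parallel line meets $\Omega$ and misses $\gamma$. That line is in $\T$, a contradiction. Hence $\partial\Omega\subset\gamma$, and the equality of the lengths gives $\gamma=\partial\Omega$. \qed

\begin{example}
Let $\gamma$ consist of the lower half of the unit circle and the two segments $\{\pm1\}\times[0,1]$. Every line through the unit disc meets $\gamma$, so almost every covector over the disc is visible. But $|\gamma|=\pi+2$. The covectors on a proportion at least $1/2-1/\pi>0.18$ of those lines are therefore cancellable.
\end{example}

\subsection{Proof of Theorem~\ref{thm4}}
(a) We use time reversal, as in \cite{SU}. Let $\gamma=\partial\Omega$, let $f$ have smooth data, and set $u=e^{-it|D|}f$. Since $f$ has compact support, $u$ is smooth on $[t_0,\infty)\times\bar\Omega$ for some $t_0$. Solve the Dirichlet problem backwards. This gives a solution $v\in C^\infty(\R\times\bar\Omega)$ of the wave equation with $v=Wf$ on $\R\times\gamma$ and $v=u$ for $t\ge t_0$. Any mollification of $u-v$ in $t$ is a smooth solution with zero boundary values that vanishes for large $t$, so it is zero. Thus $u$ is smooth in $\R\times\Omega$, and no line of a point of $\WF(f)$ meets $\Omega$. The line of a visible covector does meet $\Omega$.

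(b) We open a gap in a convex curve and cover it with a circular mirror that returns every escaping ray. The trap relies on the conservation of angular momentum, as in Bunimovich's mushroom billiards \cite{B}.

\emph{The convex curve.} Let $P\supset\Omega$ be a convex polygon with $|\partial P|<|\partial\Omega|+\delta/2$, and let $r>0$ be small. Convolve the support function of $P$ with a narrow non-negative bump function of integral one, and add $r$. The result is the support function of a smooth convex domain $\Omega'\supset P$ with positive curvature and perimeter $|\partial P|+2\pi r$. Its radius of curvature is at least $r$, and it equals $r$ on an interval. We can therefore choose the origin so that $\Omega'$ contains the disc $\{|x|<r\}$ and the two boundaries share an arc.

Let $r'\in(r,2r)$ be a regular value of $|x|$ on $\partial\Omega'$, smaller than the maximum. Let $E$ be the component of $\{|x|=r'\}\setminus\bar\Omega'$ that lies radially over the shared arc. At its endpoints $A_1\ne A_2$, the circle crosses $\partial\Omega'$ transversely. Let $Z$ be the open crescent between $E$ and $\partial\Omega'$. If a line $\ell$ misses $\Omega'$ and meets $\{|x|<r'\}$, let $\beta(\ell)$ be the shorter open arc that it cuts from the circle $|x|=r'$. Then
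\begin{equation}\label{arc}
\beta(\ell)\subset E\quad\text{if $\ell$ contains a point $z$ with $|z|\le r'$ and $r'z/|z|\in E$.}
\end{equation}
Indeed, $\beta(\ell)$ is connected, it misses $\bar\Omega'$, and its closure contains $r'z/|z|$.

\emph{The arc $\gamma$.} Let $G$, the gap, be a closed subarc of the shared arc. Apply \eqref{arc} to the tangent lines at the points of $G$. They do not contain $A_1$ or $A_2$, by strict convexity. So all rays that leave $\Omega'$ through $G$ reach the circle $|x|=r'$ in a fixed compact subset of $E$.

The tangent line $L_i$ to $\partial\Omega'$ at $A_i$ enters $Z$. At a point of $L_i\cap Z$ close to $A_i$, place a short segment $\Sigma_i\subset Z$ that reflects $L_i$ to a line through the origin. All lines in some neighborhood $\mathcal U_i$ of $L_i$, with either orientation, cross $\Sigma_i$ and are reflected to lines that meet $\Omega'$.

Choose a closed arc $J\subset E$ so large that its interior $J^\circ$ contains the compact set above, and that every line which misses $\Omega'$ and meets $\bar E\setminus J^\circ$ lies in $\mathcal U_1\cup\mathcal U_2$. This is possible by compactness, since $L_i$ is the only line through $A_i$ that misses $\Omega'$.

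Let $\gamma$ start at one end of $G$ and follow $\partial\Omega'\setminus G$ to the other end. From there, let it run inside $Z$ along a simple arc containing $\Sigma_2$ and $\Sigma_1$ to an end of $J$, and then along $J$. The junctions can be made smooth. Since $|\partial Z|\le8\pi r$, the part in $Z$ can be drawn with length $O(r)$. For small $r$, this is a simple non-closed arc with $|\gamma|<|\partial\Omega|+\delta$. By \eqref{prop}, it remains to show that $\M(\rho)$ is unbounded when the line of $\rho$ meets $\Omega'$ or has a crossing.

\emph{Lines that meet $\Omega'$.} Follow the ray forward from a point of $\Omega'$. If it exits at a point not in $G$, reflect it there. If it exits through $G$, reflect it at $J^\circ$. In the second case its distance from the origin is less than $r$. Reflection preserves that distance, so the ray returns to $\{|x|<r\}\subset\Omega'$. We ignore all other crossings. Repeating this, we get an infinite path in $\M(\rho)$ with increasing crossing times $t_j$.

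We claim that $t_j\to\infty$. Each visit to $J$ takes time at least $2(r'-r)$. If there are finitely many visits, the ray eventually follows a billiard orbit of $\Omega'$, which has infinite length \cite{Ha}. Indeed, its angles with the boundary satisfy $\alpha_{j+1}\ge\alpha_j(1-C\alpha_j)$, so $\sum\alpha_j=\infty$, and its chords have length at least $c\alpha_j$. The base points $\gamma(s_j)-t_j\theta_j$ of the mirror points therefore tend to infinity.

\emph{Lines that miss $\Omega'$.} A crossing of such a line $\ell$ lies in $Z\cup J$, so $\beta(\ell)\subset E$ by \eqref{arc}. Let $z$ be the endpoint of $\beta(\ell)$ on the side of $A_1$. If $z\notin J^\circ$, then $\ell\in\mathcal U_1\cup\mathcal U_2$, and a mirror image of $\ell$ meets $\Omega'$. If $z\in J^\circ$, reflect $\ell$ at $z$. The new line either meets $\Omega'$, or its arc lies in $E$ and is $\beta(\ell)$ shifted by its own length towards $A_1$. The latter can happen only finitely many times. So $\M(\rho)$ contains a covector whose line meets $\Omega'$, and it is unbounded. \qed

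\subsection{Proof of Theorem~\ref{thm5}}
The principle that an irregular boundary cannot be invisible is familiar in scattering theory, see \cite{CV}. Here we show that the Dirichlet data on a suitable rough curve control the Neumann data.

In normal coordinates $(s,y)$ about the given arc, let $\gamma$ be the graph of
\[
\phi(s)=\eps\sum_{j\ge0}\lambda^{-\alpha j}\cos(\lambda^js),\qquad\alpha=k+\tfrac12 .
\]
Then $\phi\in C^{k,1/2}$, and $\phi\to0$ in $C^k$ as $\eps\to0+$. To choose $\lambda$, fix a complex valued $\eta\in C_0^\infty(-1,1)$ that is orthogonal to the polynomials of degree at most $k$, with $\int e^{is}\eta\,ds=2$ and $\int e^{-is}\eta\,ds=0$. Let $\delta=\lambda^{-m}$. In $\int\phi(s_0+\delta s)\eta(s)\,ds$, the term $j=m$ has modulus $\eps\delta^\alpha$. The terms $j=m+l$ are $O(\eps\delta^\alpha\lambda^{-\alpha l})$. The terms $j=m-l$ are $O(\eps\delta^\alpha\lambda^{-l/2})$, by the moment conditions. The constants depend only on $\eta$. So for a fixed large $\lambda$, and all $s_0$ and $m$,
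\begin{equation}\label{rough}
\Big|\int\phi(s_0+\delta s)\eta(s)\,ds\Big|\ge\eps\delta^\alpha/2 .
\end{equation}

Let $v$ be smooth in a fixed neighborhood of $\gamma$, and let $z=(s_0,\phi(s_0))$, with $s_0$ at distance at least $\delta$ from the ends. For $|s-s_0|\le\delta$, the function $\phi$ differs from its Taylor polynomial of degree $k$ by $O(\delta^\alpha)$. Expanding $v$ about the graph of that polynomial, we get
\[
v(s,\phi(s))=Q(s)+\partial_yv(z)\,\phi(s)+O(\delta^{k+1})\|v\|_{C^{k+1}},
\]
where $Q$ is a polynomial of degree at most $k$. Integrate against $\eta$ and use \eqref{rough} to bound $\partial_yv(z)$. The derivative along $\gamma$ is bounded by a difference quotient with step $\delta$. Together these give
\begin{equation}\label{interp}
|\nabla v(z)|\le C\Big(\delta^{-\alpha}\sup_\gamma|v|+\delta^{1/2}\|v\|_{C^{k+1}}\Big).
\end{equation}

Now let $f\in\Ep$ have smooth data, and let $u=e^{-it|D|}f$. For $\vartheta\in C_0^\infty(\R)$, set
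\[
v_\tau(x)=\int e^{-i\tau t}\vartheta(t)u(t,x)\,dt=(2\pi)^{-2}\int e^{ix\cdot\xi}\hat\vartheta(\tau+|\xi|)\hat f(\xi)\,d\xi .
\]
The norm $\|v_\tau\|_{C^{k+1}}$ grows at most polynomially in $\tau$, while $\sup_\gamma|v_\tau|=O(|\tau|^{-\infty})$. Use \eqref{interp} with $\delta$ comparable to $|\tau|^{-N}$, for arbitrarily large $N$. We find that $\nabla v_\tau=O(|\tau|^{-\infty})$, locally uniformly in the interior of $\gamma$. So both Cauchy data of $u$ on $\gamma$ are smooth in $t$, locally uniformly in $s$.

Let $\rho$ have a crossing at $z$. Let $O$ be the part of a small disc about $z$ on one side of $\gamma$, and set $w=1_Ou$. This is well defined, since $u$ is a smooth function of $x$ with values in the distributions in $t$. By Green's formula, near $\R\times\{z\}$, the distribution $(\partial_t^2-\Delta)w$ is the sum of a single and a double layer on $\R\times\gamma$ whose densities are the Cauchy data. Its wave front set therefore lies in $\{\tau=0\}$, which contains no characteristic covectors.

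The ray of $\rho$ passes at $z$ between $O$ and the region where $w=0$. By propagation of singularities \cite[Theorem~26.1.1]{H}, $w$ is microlocally smooth on the corresponding bicharacteristic near the crossing. Since $w=u$ over $O$, we get $\rho\notin\WF(f)$. \qed

\section{Higher dimensions: integrals over spheres centered on a hypersurface}

Let $\Gamma$ be a compact smooth immersed hypersurface in $\R^n$, $n\ge3$, possibly with boundary, and set $Wf=e^{-it|D|}f|_{\R\times\Gamma}$. The identities in section~\ref{sec_wave} hold with averages over $S^{n-1}$, so $Wf$ is equivalent to the spherical means of $f$ with centers on $\Gamma$. Theorems~\ref{thm1}, \ref{thm2}, \ref{thm3} and \ref{thm4}(a) remain true, with the following changes in the statements and proofs.

The endpoints become $\partial\Gamma$, and $\xi\cdot\dot\gamma$ becomes the restriction of $\xi$ to $T\Gamma$. Each $\zeta_e$ still has two preimages, and the Jacobian in section~\ref{sec_measure} is still $|\theta\cdot\nu|$. Packets are normalized by $h^{-n/4}$, the norm of $W\psi(h|D|)$ is $O(h^{-(n-1)/2})$, and the factor in Theorem~\ref{thm2} is $(2\pi h)^n$.

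Let $c_n$ be the volume of the unit ball of $\R^{n-1}$. The right side of \eqref{crofton} becomes $2c_n|\Gamma|$, where $|\Gamma|$ is the area. Hence the complement of $\T$ has measure at most $c_n|\Gamma|$, while the lines through a convex domain $\Omega$ have measure $c_n|\partial\Omega|$. In the proof of Theorem~\ref{thm3}(c), one takes a line parallel to a supporting hyperplane.

In particular, in thermoacoustic tomography with sources allowed on both sides of the detectors, a smooth detector surface that resolves all singularities in a convex body has at least the area of the boundary of that body.

\end{document}
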